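\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title[Non-Archimedean valuations]{The Hodge--Riemann relations for valuations over a non-Archimedean local field}
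\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed hard Lefschetz theorem and the mixed Hodge--Riemann relations are proved for Alesker's algebra of valuations over a non-Archimedean local field. The non-negative classes with the Lefschetz property are characterized, and the Hodge--Riemann form of a lattice is computed on the irreducible summands under a maximal compact subgroup.
\end{abstract}
\maketitle

\section{Introduction}

A function $\varphi$ on the convex bodies of a real vector space is a \emph{valuation} if
$$
\varphi(A\cup B)+\varphi(A\cap B)=\varphi(A)+\varphi(B)
$$
whenever $A\cup B$ is convex. Suppose that $\varphi$ is continuous, even, translation invariant and homogeneous of degree $k$. Then it restricts to a multiple of the volume on each $k$-dimensional subspace, and Klain \cite{Kla00} showed that these restrictions determine it. By Alesker and Bernstein \cite{AB04}, the families of volumes that come from smooth valuations form the image of the cosine transform. This last description makes no reference to convexity.

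Smooth translation invariant valuations form a graded algebra, both under the product of Alesker \cite{Ale04} and under the convolution of Bernig and Fu \cite{BF06}. This algebra resembles the cohomology ring of a compact K\"ahler manifold. It satisfies Poincar\'e duality and the hard Lefschetz theorem \cite{Ale03,Ale04,BB07}. Kotrbat\'y \cite{Kot21} conjectured a mixed hard Lefschetz theorem and mixed Hodge--Riemann relations, which contain the Alexandrov--Fenchel inequality as their degree one case. After the partial results of \cite{Kot21,KW23}, both were proved for the convolution by Bernig, Kotrbat\'y and Wannerer \cite{BKW}.

Alesker \cite{Ale23} constructed an analogue of the algebra of even valuations over a non-Archimedean local field. He proved Poincar\'e duality for it, and the hard Lefschetz theorem for the powers of the element attached to one lattice. The mixed hard Lefschetz theorem and the Hodge--Riemann relations were left open. As far as we know, the only result in their direction is the non-strict inequality in degree one, which follows from the work of Br\"and\'en and Huh \cite{BH20} on valuated matroids.

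\medskip
In this paper we prove both statements in all degrees. We do so for a family of algebras depending on a real exponent $\alpha>0$, which is fixed throughout. Alesker's algebra is the case $\alpha=1$.

Let $F$ be a non-Archimedean local field with ring of integers $\Oc$, uniformizer $\varpi$ and residue field of order $q$, and let $|\varpi|=q^{-1}$. Put $\V=F^n$, and write $\Dec_k(\V)$ for the cone of decomposable $k$-vectors. A compactly supported complex measure $\sigma$ on $\Dec_k(\V^*)$ defines a function
$$
\varphi_\sigma(w)=\int|\langle \Xi,w\rangle|^\alpha\,d\sigma(\Xi),\qquad w\in\Dec_k(\V).
$$
For $\alpha=1$ this function assigns a Haar measure to every $k$-dimensional subspace of $\V$. The space $\Val_k=\Val_k(\V)$ consists of those $\varphi_\sigma$ that are fixed by an open subgroup of $\GL(\V)$. The product is $\varphi_\sigma\varphi_\tau=\varphi_{\sigma\wedge\tau}$, where $\sigma\wedge\tau$ is the image of $\sigma\times\tau$ under exterior multiplication. It makes $\Val=\bigoplus_{k=0}^n\Val_k$ a commutative graded algebra. For $\varphi\in\Val_n$ we set $\deg\varphi=\varphi(e)$, where $e=e_1\wedge\dots\wedge e_n$.

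On the exterior powers of $\V$ and $\V^*$ we use the maximum norm $\|\cdot\|$ of the standard coordinates. It is invariant under $K=\GL_n(\Oc)$. Let $\Gr_k$ be the Grassmannian of $k$-dimensional subspaces of $\V^*$, with its $K$-invariant probability measure. A point of $\Gr_k$ and a $k$-covector of norm one spanning it will be denoted by the same letter. Let $\F_k$ be the space of locally constant functions on $\Gr_k$, with the $L^2$ inner product $(\cdot,\cdot)$. The \emph{cosine transform} $\Cc\colon\F_k\to\Val_k$ is
$$
\Cc f(w)=\int_{\Gr_k}|\langle\Xi,w\rangle|^\alpha f(\Xi)\,d\Xi .
$$
We shall see that it is bijective. An element $\ell=\Cc f\in\Val_1$ is called \emph{non-negative} if $f\ge0$, and we write $\supp\ell=\{f\neq0\}\subset\Gr_1$. We call $\ell$ \emph{$j$-positive} if it is non-negative and every $j$-dimensional subspace of $\V$ is annihilated by some $\xi\in\supp\ell$. For $1\le j<n$, this condition implies $(j-1)$-positivity. The elements attached to lattices have $f>0$ everywhere, so they are $j$-positive for all $j<n$.

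Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0\le k\le n/2$ and $r=n-2k$, and let $\ell_1,\dots,\ell_r\in\Val_1$ be non-negative.
\begin{itemize}
\item[(i)] The map
$$\Val_k\to\Val_{n-k},\qquad \varphi\mapsto\varphi\,\ell_1\cdots\ell_r,$$
is bijective if and only if every $\ell_i$ is $k$-positive.
\item[(ii)] Assume that $\ell_1,\dots,\ell_r$ are $k$-positive, and let $\ell_0\in\Val_1$ be $(k-1)$-positive (arbitrary if $k=0$). If $0\ne\varphi\in\Val_k$ satisfies $\varphi\,\ell_0\ell_1\cdots\ell_r=0$, then
$$
(-1)^k\deg(\varphi\,\overline\varphi\,\ell_1\cdots\ell_r)>0 .
$$
\end{itemize}
\end{theorem}

The signs are determined by decomposing $\Val_k$ under $K$. This computation resembles one by B\"or\"oczky, Domokos and Solanes \cite{BDS}. They restricted the decomposition of real valuations found in \cite{ABS} to the unitary group, applied Schur's Lemma to count equivariant valuations, and used the count to show that an explicit independent family is complete. We carry out similar steps along the chain $\GL_n(F)\supset K\supset N$, where $N$ is an abelian group of unipotent matrices.

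To state the outcome, put $\omega_j(w)=\|w\|^\alpha$ on $\Dec_j(\V)$, and $\omega=\omega_1$. Let $\Pi_j^+$ be the set of partitions with exactly $j$ non-zero parts, let $|\lambda|$ be the sum of the parts of $\lambda$, and let $\qbin nk$ be the Gaussian binomial coefficient.

\begin{theorem}\label{thm:types}
There are pairwise non-isomorphic irreducible $K$-modules $U_\lambda\subset\F_j$, for $0\le j\le n/2$ and $\lambda\in\Pi_j^+$, such that the following holds.
\begin{itemize}
\item[(i)] For $0\le k\le n$, the map $\Cc\colon\F_k\to\Val_k$ is bijective. Its image consists of all functions on $\Dec_k(\V)$ that are fixed by an open subgroup and satisfy $\varphi(aw)=|a|^\alpha\varphi(w)$ for $a\in F$.
\item[(ii)] For $0\le k\le n$ we have, with non-zero summands,
$$
\Val_k=\bigoplus_{j=0}^{\min\{k,n-k\}}\ \bigoplus_{\lambda\in\Pi_j^+}\omega^{k-j}\,\Cc(U_\lambda).
$$
\item[(iii)] For $k\le n/2$, the kernel of multiplication by $\omega^{n-2k+1}$ on $\Val_k$ is $\bigoplus_{\lambda\in\Pi_k^+}\Cc(U_\lambda)$. These summands are orthogonal for the form $\deg(\varphi\,\overline\psi\,\omega_{n-2k})$, and on $\Cc(U_\lambda)$ this form takes the value $\tau_\lambda\,(f,f)$ at $\varphi=\psi=\Cc f$, where
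\begin{equation}\label{eq:tau}
\tau_\lambda=q^{k(n-k)-(\alpha+n-k)|\lambda|}\,\qbin nk^{-1}\,\prod_{i=0}^{k-1}\frac{1-q^{\alpha+i}}{1-q^{\,i+k-n-\alpha}} .
\end{equation}
In particular, $(-1)^k\tau_\lambda>0$.
\end{itemize}
\end{theorem}

For lattices $L_1,\dots,L_n\subset\V^*$, let $\Delta(L_1,\dots,L_n)$ be the expectation of $|\det(\xi_1,\dots,\xi_n)|^\alpha$, where the $\xi_i\in L_i$ are independent and Haar distributed. The case $k=1$ of Theorem~\ref{thm:main} gives the Alexandrov--Fenchel inequality for these quantities together with its equality case.

\begin{corollary}\label{cor:AF}
For $n\ge2$,
$$
\Delta(L_1,L_2,L_3,\dots,L_n)^2\ge\Delta(L_1,L_1,L_3,\dots,L_n)\,\Delta(L_2,L_2,L_3,\dots,L_n),
$$
with equality if and only if $L_1=aL_2$ for some $a\in F^\times$.
\end{corollary}

\section{Branching rules}\label{sec:branching}

For $m\ge1$, let $K_m\subset K$ be the normal subgroup of matrices congruent to the identity modulo $\varpi^m$. By a \emph{$K$-module} we mean a complex representation of $K$ in which each vector is fixed by some $K_m$. Such a module $W$ is a direct sum of finite dimensional irreducible modules. We write $W^m$ for its submodule of $K_m$-fixed vectors. The group $K_m$ has finitely many orbits on $\Gr_k$, all of them open, so $\F_k^m$ is finite dimensional.

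Here is an outline of the proof of Theorem~\ref{thm:types}. We first count the irreducible summands of $\F_k^m$, and hence those that do not come from $\F_{k-1}^m$. Restricting to $N$, we then produce the same number of mutually orthogonal submodules, each generated by a character of $N$. They are therefore irreducible and exhaust the new summands. In Section~\ref{sec:module}, Schur's Lemma reduces the Hodge--Riemann form to one Fourier coefficient for each of them.

\medskip
Throughout this section $k\le n/2$. We identify $\V^*$ with the space $F^n$ of row vectors, so that $K$ is the automorphism group of $\Oc^n$. Put $D=(F/\Oc)^n$. The image of $\Xi\in\Gr_k$ in $D$ is denoted by $\overline\Xi$, and it is isomorphic to $(F/\Oc)^k$. For a submodule $S\subset D$, let $S[m]$ be the set of its elements killed by $\varpi^m$. A finite module $S\cong\bigoplus_i\Oc/\varpi^{\lambda_i}$ is said to have \emph{type} $\lambda$. Its \emph{rank} $\rk S$ is the number of non-zero parts of $\lambda$, and its order is $|S|=q^{|\lambda|}$.

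\begin{lemma}\label{lem:normal}
For $\Xi,\Theta\in\Gr_k$ there are a basis $b_1,\dots,b_n$ of $\Oc^n$ and exponents $a_i\in\{0,1,\dots,\infty\}$ such that $\Xi$ is spanned by $b_1,\dots,b_k$ and $\Theta$ is spanned by the vectors $b_i+\varpi^{a_i}b_{k+i}$, $1\le i\le k$. Here $\varpi^\infty=0$. Moreover,
\begin{equation}\label{eq:sine}
\|\Xi\wedge\Theta\|=|\overline\Xi\cap\overline\Theta|^{-1},
\end{equation}
where the right hand side is zero if the intersection is infinite.
\end{lemma}

\begin{proof}
The modules $A=\Xi\cap\Oc^n$ and $A'=\Theta\cap\Oc^n$ are direct summands of rank $k$, and $\Oc^n/A$ is free of rank $n-k\ge k$. Apply the Smith normal form to the map $A'\to\Oc^n/A$. We obtain a basis $\theta_1,\dots,\theta_k$ of $A'$, and vectors $b_{k+1},\dots,b_n$ that give a basis of $\Oc^n/A$, such that $\theta_i\equiv\varpi^{a_i}b_{k+i}$ modulo $A$.

For the indices with $a_i>0$, put $b_i=\theta_i-\varpi^{a_i}b_{k+i}\in A$. These vectors are congruent to the $\theta_i$ modulo $\varpi$, so they are independent modulo $\varpi$. Complete them to a basis $b_1,\dots,b_k$ of $A$. For the indices with $a_i=0$, replace $b_{k+i}$ by $\theta_i-b_i$, which has the same class modulo $A$. This is the required basis.

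An element $\sum c_i\theta_i$ with $c_i\in F/\Oc$ lies in $\overline\Xi$ if and only if $\varpi^{a_i}c_i=0$ for all $i$. Hence both sides of \eqref{eq:sine} equal $q^{-\sum a_i}$.
\end{proof}

\begin{proposition}\label{prop:count}
Two points $\Xi,\Theta\in\Gr_k$ lie in the same $K_m$-orbit if and only if $\overline\Xi[m]=\overline\Theta[m]$. The $K$-module $\F_k^m$ is a direct sum of $\binom{m+k}{k}$ pairwise non-isomorphic irreducible modules.
\end{proposition}

\begin{proof}
The group $K_m$ acts trivially on $D[m]$, so $\overline\Xi[m]$ is constant on its orbits. In Lemma~\ref{lem:normal}, the module $\overline\Xi[m]\cap\overline\Theta[m]$ has type $(\min\{a_i,m\})_i$. An exponent $a_i\ge m$ can be changed to $\infty$ by applying an element of $K_m$ to $\Theta$. This proves the first claim. It also shows that the $K$-orbits on pairs of $K_m$-orbits are classified by the type of $\overline\Xi[m]\cap\overline\Theta[m]$.

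The possible types are the partitions with at most $k$ parts, each at most $m$. There are $\binom{m+k}k$ of them, and this is the dimension of $\mathrm{End}_K(\F_k^m)$. The type is symmetric in $\Xi$ and $\Theta$, so $\mathrm{End}_K(\F_k^m)$ is an algebra of symmetric matrices. It is therefore commutative, and the second claim follows from Schur's Lemma.
\end{proof}

For a finite submodule $S\subset D$, let $\one_S=\one_S^k$ be the indicator function of $\{\Xi\in\Gr_k\mid S\subset\overline\Xi\}$. It belongs to $\F_k^m$ if $\varpi^mS=0$. By Proposition~\ref{prop:count}, the indicator function of every $K_m$-orbit has this form, with $\rk S=k$.

For $k\ge1$, the Radon transform $R\colon\F_{k-1}\to\F_k$ is defined by letting $Rg(\Xi)$ be the average of $g$ over the hyperplanes of $\Xi$. The average is taken with the probability measure invariant under the stabilizer of $\Xi$ in $K$.

\begin{lemma}\label{lem:radon}
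The space $R\F_{k-1}$ is contained in the span of the functions $\one_S^k$ with $\rk S=k-1$.
\end{lemma}

\begin{proof}
It is enough to show that $R\one_S^{k-1}$ is a multiple of $\one_S^k$. This function vanishes at $\Xi$ unless $S\subset\overline\Xi$, and it is invariant under the stabilizer of $S$ in $K$. If $S\subset\overline\Xi$ has type $\lambda$, the elementary divisor theorem gives a basis $b_1,\dots,b_n$ of $\Oc^n$ such that $b_1,\dots,b_k$ span $\Xi$ and the classes of $\varpi^{-\lambda_i}b_i$, $i\le k$, generate $S$. Hence the stabilizer of $S$ is transitive on the set of such $\Xi$.
\end{proof}

We now pass to a smaller group. Let $k\ge1$, and let $M$ be the additive group of $k\times(n-k)$ matrices over $\Oc$, with Haar probability measure $dX$. The maps $(c,d)\mapsto(c,d+cX)$ with $X\in M$ form a subgroup $N\subset K$ isomorphic to $M$. Let $\Xi_X$ be the row space of $(I_k\mid X)$, so that
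$$
\overline{\Xi_X}=\{(c,cX)\mid c\in(F/\Oc)^k\}.
$$
The set $\Omega=\{\Xi_X\mid X\in M\}$ consists of the $\Xi$ for which $\overline\Xi[1]$ projects injectively to the first $k$ coordinates. It is the union of $q^{k(n-k)}$ of the $\qbin nk$ orbits of $K_1$, and $N$ acts simply transitively on it. Thus on $\Omega$ we have
\begin{equation}\label{eq:cell}
d\Xi=v_k\,dX,\qquad v_k=q^{k(n-k)}\qbin nk^{-1}.
\end{equation}
The functions supported in $\Omega$ form the regular representation of $N$, and we single out some of its characters.

Fix a character $\psi$ of $F$ that is trivial on $\Oc$ but not on $\varpi^{-1}\Oc$. For $\lambda\in\Pi_k^+$ put
$$
\chi_\lambda(X)=\psi\Big(\sum_{i=1}^k\varpi^{-\lambda_i}X_{ii}\Big),\qquad
S_\lambda=\bigoplus_{i=1}^k\varpi^{-\lambda_i}\Oc/\Oc\subset(F/\Oc)^k .
$$
Define $f_\lambda\in\F_k$ by $f_\lambda(\Xi_X)=\chi_\lambda(X)$, and $f_\lambda=0$ outside $\Omega$. Let $U_\lambda$ be the $K$-module generated by $f_\lambda$. For the empty partition we put $U_\emptyset=\F_0=\C$.

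For a finite submodule $S\subset(F/\Oc)^k$, let
$$M(S)=\{X\in M\mid cX=0\text{ for all }c\in S\}.$$
The pairing $\psi(cx)$ identifies $(F/\Oc)^k$ with the Pontryagin dual of $\Oc^k$. Applying this to each column of $X$, we see that $M(S)$ has index $|S|^{n-k}$ in $M$, and that $\chi_\lambda$ is trivial on $M(S)$ if and only if $S_\lambda\subset S$. Therefore
\begin{equation}\label{eq:fourier}
\int_{M(S)}\chi_\lambda(X)\,dX=\begin{cases}|S|^{-(n-k)}&\text{if }S_\lambda\subset S,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:support}
Let $\lambda\in\Pi_k^+$.
\begin{itemize}
\item[(i)] If the finite module $S\subset D$ has no submodule of type $\lambda$, then $\one_S$ is orthogonal to $U_\lambda$.
\item[(ii)] $U_\lambda$ is contained in the span of the $\one_S$ with $S$ of type $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The set of modules $S$ of a given type is $K$-stable, so it suffices to prove both claims for $f_\lambda$.

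(i) We may assume that $S\subset\overline{\Xi_{X_0}}$ for some $X_0\in M$, since otherwise $\one_S$ vanishes on $\Omega$. Then $S=\{(c,cX_0)\mid c\in S'\}$ with $S'\cong S$, and $S\subset\overline{\Xi_X}$ if and only if $X\in X_0+M(S')$. By hypothesis $S_\lambda\not\subset S'$, so $(f_\lambda,\one_S)=0$ by \eqref{eq:fourier}.

(ii) For $X_0\in M$, the module $S=\{(c,cX_0)\mid c\in S_\lambda\}$ has type $\lambda$. Suppose $S\subset\overline\Xi$. Since $\rk S=k$, we have $\overline\Xi[1]=S[1]$, whence $\Xi\in\Omega$. Thus $\one_S$ is the indicator function of the coset $X_0+M(S_\lambda)$ in $\Omega$. The character $\chi_\lambda$ is constant on each of these finitely many cosets.
\end{proof}

\begin{proposition}\label{prop:branch}
Let $1\le k\le n/2$, and assume that $R\colon\F_{k-1}\to\F_k$ is injective. Then the $U_\lambda$ with $\lambda\in\Pi_k^+$ are irreducible, and there is an orthogonal decomposition
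$$
\F_k=R\F_{k-1}\oplus\bigoplus_{\lambda\in\Pi_k^+}U_\lambda .
$$
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:radon} and \ref{lem:support} (i), each $U_\lambda$ is orthogonal to $R\F_{k-1}$. Let $\lambda\ne\mu$ in $\Pi_k^+$, say with $|\mu|\le|\lambda|$. A module of type $\mu$ has no submodule of type $\lambda$, so $U_\mu\perp U_\lambda$ by Lemma~\ref{lem:support}.

By Proposition~\ref{prop:count} and the injectivity of $R$, the orthogonal complement of $R\F_{k-1}^m$ in $\F_k^m$ has
$$
\binom{m+k}{k}-\binom{m+k-1}{k-1}=\binom{m+k-1}{k}
$$
irreducible summands. It contains the non-zero modules $U_\lambda$ with $\lambda\in\Pi_k^+$ and $\lambda_1\le m$, by Lemma~\ref{lem:support} (ii). There are exactly $\binom{m+k-1}{k}$ such partitions. Hence these modules are irreducible and span the complement. Taking the union over $m$ completes the proof.
\end{proof}

\section{The space of valuations as a $\GL_n(\Oc)$-module}\label{sec:module}

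For $\Theta\in\Dec_j(\V^*)$ and $w\in\Dec_{k+j}(\V)$, define the contraction $\iota_\Theta w$ by $\langle\Xi,\iota_\Theta w\rangle=\langle\Xi\wedge\Theta,w\rangle$. It is a decomposable $k$-vector, and if it is non-zero, the subspace it spans is annihilated by $\Theta$. For $\varphi=\varphi_\sigma$ we have
\begin{equation}\label{eq:product}
(\varphi\,\varphi_\tau)(w)=\int\varphi(\iota_\Theta w)\,d\tau(\Theta).
\end{equation}
This shows that the product depends only on $\varphi$ and not on $\sigma$. By symmetry the same holds for the second factor, so the product is well defined. It is $\GL(\V)$-equivariant and commutes with complex conjugation. In particular, $\Val^m=\bigoplus_k\Val_k^m$ is a subalgebra for each $m$.

For $k\le n/2$, define the $K$-equivariant self-adjoint operator $T_k$ on $\F_k$ by
$$
T_kf(\Xi)=\int_{\Gr_k}\|\Xi\wedge\Theta\|^\alpha f(\Theta)\,d\Theta .
$$

\begin{lemma}\label{lem:basic}\mbox{}
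\begin{itemize}
\item[(i)] $\Val_k^m=\Cc(\F_k^m)$ for $0\le k\le n$.
\item[(ii)] The pairing $\deg(\varphi\psi)$ between $\Val_k^m$ and $\Val_{n-k}^m$ is perfect.
\item[(iii)] For $0\le j\le n$, both $\Cc1\in\Val_j$ and $\omega^j$ are positive multiples of $\omega_j$.
\item[(iv)] For $1\le k\le n/2$ there is $c>0$ with $\omega\,\Cc g=c\,\Cc(Rg)$ for all $g\in\F_{k-1}$.
\item[(v)] For $k\le n/2$ and $f,g\in\F_k$, we have $\deg(\Cc f\,\overline{\Cc g}\,\omega_{n-2k})=(T_kf,g)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\varphi_\sigma$ depends only on the image of $\|\Xi\|^\alpha d\sigma(\Xi)$ on $\Gr_k$. If $\varphi_\sigma$ is fixed by $K_m$, we may average this measure over $K_m$. On each $K_m$-orbit, an invariant measure is a multiple of $d\Xi$.

(ii) Let $0\ne\varphi\in\Val_{n-k}^m$. The function $g(\Theta)=\overline{\varphi(\iota_\Theta e)}$ is a non-zero element of $\F_k^m$, and \eqref{eq:product} gives $\deg(\varphi\,\Cc g)=(g,g)>0$. The same argument applies with $k$ and $n-k$ interchanged.

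(iii) The group $K$ is transitive on $j$-dimensional subspaces, so $K$-invariant elements of $\Val_j$ are multiples of $\omega_j$. The function $\Cc1$ is non-negative and non-zero. In particular $\omega$ is a positive multiple of $\Cc1$, and then $\omega^j$ is non-negative and non-zero as well.

(iv) The image of the measure $\|\Theta\wedge\xi\|^\alpha\,d\Theta\,d\xi$ on $\Gr_{k-1}\times\Gr_1$ under $(\Theta,\xi)\mapsto(\Theta,\Theta+\xi)$ is a non-zero $K$-invariant measure on the flags $\Theta\subset\Xi$. Since $K$ is transitive on these flags, it is a positive multiple of the invariant probability measure. After multiplication by $g(\Theta)$, its image on $\Gr_k$ is therefore a positive constant times $Rg(\Xi)\,d\Xi$.

(v) This follows from \eqref{eq:product} and $\|\iota_{\Xi\wedge\Theta}e\|=\|\Xi\wedge\Theta\|$.
\end{proof}

The signs in \eqref{eq:tau} come from the following inclusion--exclusion formula.

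\begin{lemma}\label{lem:mobius}
For every finite $\Oc$-module $S_0$ we have
$$
|S_0|^{-\alpha}=\sum_{S\subset S_0}u(S),\qquad\text{where}\quad u(S)=|S|^{-\alpha}\prod_{i=0}^{\rk S-1}(1-q^{\alpha+i}).
$$
\end{lemma}

\begin{proof}
The M\"obius function $\mu(S',S)$ of the lattice of submodules vanishes unless $S'$ is an intersection of maximal submodules of $S$, that is, unless $\varpi S\subset S'$. If $S/S'\cong(\Oc/\varpi)^j$, it equals $(-1)^jq^{\binom j2}$ (see \cite[Sections 3.9 and 3.10]{Sta}). There are $\qbin{\rk S}{j}$ such submodules $S'$, so the $q$-binomial theorem gives
$$
\sum_{S'\subset S}\mu(S',S)|S'|^{-\alpha}=|S|^{-\alpha}\sum_j(-1)^jq^{\binom j2}\qbin{\rk S}{j}q^{j\alpha}=u(S).
$$
The claim follows by M\"obius inversion.
\end{proof}

\begin{proposition}\label{prop:eigen}
For $0\le k\le n/2$ the operator $T_k$ is bijective. If $k\geq1$, then $R\colon\F_{k-1}\to\F_k$ is injective. For $\lambda\in\Pi_k^+$, the operator $T_k$ acts on $U_\lambda$ by the number $\tau_\lambda$ in \eqref{eq:tau}.
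\end{proposition}

\begin{proof}
We use induction on $k$, starting from $T_0=1$. Let $k\ge1$. By Lemma~\ref{lem:basic} (iii)--(v), there is $c>0$ such that
\begin{equation}\label{eq:lift}
(T_kRf,Rg)=c\,(T_{k-1}f,g),\qquad f,g\in\F_{k-1}.
\end{equation}
Since $T_{k-1}$ is injective, so is $T_kR$. In particular $R$ is injective, and Proposition~\ref{prop:branch} applies. By Proposition~\ref{prop:count} and Schur's Lemma, $T_k$ acts by a scalar on every irreducible summand of $\F_k$. These scalars are non-zero on the summands of $R\F_{k-1}$. It remains to compute the scalar $t$ by which $T_k$ acts on $U_\lambda$.

Evaluate $T_kf_\lambda=tf_\lambda$ at $\Xi_0$, the point of $\Omega$ given by $X=0$. By \eqref{eq:sine} and \eqref{eq:cell},
$$
t=v_k\int_M|Z_X|^{-\alpha}\chi_\lambda(X)\,dX,\qquad Z_X=\{c\in(F/\Oc)^k\mid cX=0\}.
$$
The module $Z_X$ is finite when $X$ has rank $k$, hence for almost all $X$. Moreover, $S\subset Z_X$ if and only if $X\in M(S)$.

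Put $s=\alpha+n-k$, so that $s>k$. Finite submodules of $(F/\Oc)^k$ correspond by duality to sublattices of $\Oc^k$, the order becoming the index. Counting these by their Hermite normal forms gives
\begin{equation}\label{eq:zeta}
\sum_{S\subset(F/\Oc)^k}|S|^{-s}=\prod_{i=0}^{k-1}\frac1{1-q^{i-s}}<\infty,
\end{equation}
where $S$ runs over the finite submodules. Since $M(S)$ has measure $|S|^{-(n-k)}$ and $|u(S)|\,|S|^\alpha$ is bounded for $\rk S\le k$, we may insert Lemma~\ref{lem:mobius} and integrate term by term. By \eqref{eq:fourier}, only the modules containing $S_\lambda$ contribute, and all of them have rank $k$. Hence
$$
t=v_k\sum_{S\supset S_\lambda}u(S)|S|^{-(n-k)}=v_k\prod_{i=0}^{k-1}(1-q^{\alpha+i})\sum_{S\supset S_\lambda}|S|^{-s}.
$$
The quotient $(F/\Oc)^k/S_\lambda$ is isomorphic to $(F/\Oc)^k$, so the last sum is $q^{-s|\lambda|}$ times \eqref{eq:zeta}. This gives $t=\tau_\lambda\ne0$.
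\end{proof}

\begin{example}
Let $n=2$, $k=1$ and $\alpha=1$. The average of $\|\xi\wedge\theta\|$ over a pair of $K_1$-orbits is $1$ if the orbits differ, and $1/(q+1)$ if they coincide. There are $q+1$ orbits, so $T_1$ acts on the functions in $\F_1^1$ with mean zero by
$$
\frac1{q+1}\Big(\frac1{q+1}-1\Big)=-\frac q{(q+1)^2}.
$$
This is the value of \eqref{eq:tau} at $\lambda=(1)$.
\end{example}

\begin{proofof}{Theorem~\ref{thm:types}}
By Propositions~\ref{prop:branch} and \ref{prop:eigen}, for $k\le n/2$ we have
\begin{equation}\label{eq:decomp}
\F_k=\bigoplus_{j=0}^k\ \bigoplus_{\lambda\in\Pi_j^+}R^{k-j}U_\lambda,
\end{equation}
with $R^{k-j}U_\lambda\cong U_\lambda$. Taking $k=\lfloor n/2\rfloor$, Proposition~\ref{prop:count} shows that the $U_\lambda$ are pairwise non-isomorphic.

(i) Let $d_k=\dim\F_k^m$. Transposition and the passage to annihilators show that $d_k$ is also the number of $K_m$-orbits of $k$-dimensional subspaces of $\V$, and that $d_k=d_{n-k}$. For $k\le n/2$, the map $\Cc$ is injective by Lemma~\ref{lem:basic} (v) and Proposition~\ref{prop:eigen}, so $\dim\Val_k^m=d_k$. By Lemma~\ref{lem:basic} (ii), this equality holds for all $k$. Thus the surjection $\F_k^m\to\Val_k^m$ is bijective. Finally, the space of all $K_m$-invariant functions with $\varphi(aw)=|a|^\alpha\varphi(w)$ has dimension $d_k$ too.

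(ii) For $k\le n/2$, apply $\Cc$ to \eqref{eq:decomp} and use Lemma~\ref{lem:basic} (iv). In this range the form $\deg(\varphi\,\overline\psi\,\omega^{n-2k})$ on $\Val_k^m$ is non-degenerate, by Lemma~\ref{lem:basic} (iii) and (v). Hence multiplication by $\omega^{n-2k}$ is a bijection from $\Val_k^m$ to $\Val_{n-k}^m$, which gives the remaining degrees.

(iii) The case $k=0$ is trivial, so let $k\ge1$. By Lemma~\ref{lem:basic} (ii)--(v), we have $\omega^{n-2k+1}\Cc f=0$ if and only if $(T_kf,Rg)=0$ for all $g\in\F_{k-1}$. Since $T_k$ acts by a non-zero scalar on each summand of \eqref{eq:decomp}, this means that $f\in\bigoplus_{\lambda\in\Pi_k^+}U_\lambda$. The orthogonality and the value of the form follow from Propositions~\ref{prop:branch} and \ref{prop:eigen}. In \eqref{eq:tau}, each of the $k$ numerators in the product is negative and each denominator is positive.
\end{proofof}

\begin{remark}\mbox{}
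\begin{itemize}
\item[(i)] The decomposition of $\F_k$ into irreducible modules indexed by partitions is due to Hill \cite{Hil94} and to Bader and Onn \cite{BO07,BO12}, from whom we have taken the incidence functions $\one_S$. We proved it again because we need the generators $f_\lambda$.
\item[(ii)] For $\alpha=1$, Poincar\'e duality and the bijectivity of multiplication by $\omega^{n-2k}$ are the results of Alesker \cite{Ale23} quoted in the introduction. Theorem~\ref{thm:types} (i) can also be deduced from Zelevinsky's irreducibility criterion \cite{Zel80}. Over the reals, the cosine transform is not onto for $2\le k\le n-2$ (see \cite{AB04}).
\end{itemize}
\end{remark}

\section{The mixed relations via restriction to hyperplanes}\label{sec:mixed}

In this section we pass from $\omega$ to arbitrary positive elements. The alternation between the hard Lefschetz theorem and the Hodge--Riemann relations used below is the one in McMullen's work on simple polytopes \cite{McM93}. It applies here because every signature can be computed in a finite dimensional subalgebra $\Val^m$.

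Let $\eta\in\Gr_1$ and $H=\ker\eta$. We identify $H$ with $F^{n-1}$ by means of a basis of $H\cap\Oc^n$. Restricting functions to $\Dec_k(H)$ amounts to pushing measures forward along $\V^*\to H^*$, so it defines an algebra homomorphism $\Val(\V)\to\Val(H)$. The $(n-1)$-vector $\iota_\eta e$ has norm one and spans $H$. By \eqref{eq:product}, we therefore have
\begin{equation}\label{eq:crofton}
\deg(\psi\,\Cc f)=\int_{\Gr_1}\deg(\psi|_{\ker\eta})\,f(\eta)\,d\eta,\qquad\psi\in\Val_{n-1},\ f\in\F_1.
\end{equation}
The integrand is a locally constant function of $\eta$.

\begin{lemma}\label{lem:restrict}
If $j\le n-2$ and $\ell$ is $j$-positive, then $\ell|_H$ is $j$-positive.
\end{lemma}

\begin{proof}
Write $\ell=\Cc f$ with $0\le f\in\F_1^m$. Let $\sigma$ be the image of the measure $\|\xi|_H\|^\alpha f(\xi)\,d\xi$ on the projective space of $H^*$. Every element of the $m$-th congruence subgroup of $\GL(H\cap\Oc^n)$ extends to an element of $K_m$, because $H\cap\Oc^n$ is a direct summand of $\Oc^n$. Hence $\sigma$ is invariant under that subgroup and has a locally constant density $f'\ge0$. We have $\ell|_H=\Cc f'$. If $\xi\in\supp\ell$ and $\xi\ne\eta$, then every neighbourhood of $\xi|_H$ has positive $\sigma$-measure, so $f'(\xi|_H)>0$.

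Let $E\subset H$ be a subspace of dimension $j$. The points of $\supp\ell$ that annihilate $E$ form a non-empty open subset of a projective space of dimension $n-j-1\ge1$. So there is such a point $\xi\neq\eta$. Then $\xi|_H$ lies in $\supp(\ell|_H)$ and annihilates $E$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Write $\ell_i=\Cc f_i$. We first show that the condition in (i) is necessary. Suppose that a $k$-dimensional subspace $E_0\subset\V$ is annihilated by no point of $\supp\ell_i$, and choose $m$ with $f_i\in\F_1^m$. Then every subspace in the $K_m$-orbit of $E_0$ has the same property. Put $\varphi(w)=\|w\|^\alpha$ if $w$ spans a subspace in this orbit, and $\varphi(w)=0$ otherwise. By Theorem~\ref{thm:types} (i), this is a non-zero element of $\Val_k$. For $\xi\in\supp\ell_i$, the $k$-vector $\iota_\xi w$ is zero or spans a subspace annihilated by $\xi$, so $\varphi(\iota_\xi w)=0$. Thus $\varphi\,\ell_i=0$ by \eqref{eq:product}, and the map in (i) is not injective.

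Next let $k=0$. If $\ell_1,\dots,\ell_n$ are $0$-positive, their supports are non-empty open sets, from which we can choose a basis of $\V^*$. Hence
$$
\deg(\ell_1\cdots\ell_n)=\int|\det(\xi_1,\dots,\xi_n)|^\alpha\prod_{i=1}^nf_i(\xi_i)\,d\xi_1\cdots d\xi_n>0.
$$
This proves both parts for $k=0$, and in particular the whole theorem for $n\le1$. We continue by induction on $n$, and assume the theorem in dimension $n-1$.

\smallskip
\emph{Proof of (i) in dimension $n$.} We may assume that $k\ge1$ and $r\ge1$, so that $k\le(n-1)/2$ and $k\le n-2$. Let $\ell_1,\dots,\ell_r$ be $k$-positive, and suppose that $\varphi\in\Val_k$ satisfies $\varphi\,\ell_1\cdots\ell_r=0$. This relation persists on every hyperplane $H$, and by Lemma~\ref{lem:restrict} the $\ell_i|_H$ are $k$-positive. We apply (ii) on $H$, with $\ell_1|_H$ in the role of $\ell_0$ and with the $n-1-2k$ elements $\ell_2|_H,\dots,\ell_r|_H$. It gives
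\begin{equation}\label{eq:local}
(-1)^k\deg\big((\varphi\,\overline\varphi\,\ell_2\cdots\ell_r)|_H\big)\ge0,
\end{equation}
with equality only if $\varphi|_H=0$.

By \eqref{eq:crofton}, the integral of the left hand side of \eqref{eq:local} against $f_1$ is
$$(-1)^k\deg(\varphi\,\overline\varphi\,\ell_1\cdots\ell_r)=0.$$
Therefore $\varphi$ vanishes on $\ker\eta$ for every $\eta\in\supp\ell_1$. Since $\ell_1$ is $k$-positive, each $k$-dimensional subspace lies in one of these hyperplanes, and so $\varphi=0$.

For all large $m$ we have $\ell_1,\dots,\ell_r\in\Val_1^m$. Multiplication by $\ell_1\cdots\ell_r$ then maps $\Val_k^m$ injectively to $\Val_{n-k}^m$. These spaces have the same finite dimension by Lemma~\ref{lem:basic} (ii), so the map is onto as well.

\smallskip
\emph{Proof of (ii) in dimension $n$.} Let $k\ge1$, and choose $m$ such that $\varphi,\ell_0,\dots,\ell_r\in\Val^m$. For $0\le t\le1$ put
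$$\ell_i(t)=(1-t)\ell_i+t\omega\in\Val_1^m.$$
The density of $\omega$ is a positive constant, so the $\ell_i(t)$ satisfy the same hypotheses as the $\ell_i$. Consider the hermitian forms
\begin{align*}
Q_t(x,y)&=\deg\big(x\,\overline y\,\ell_1(t)\cdots\ell_r(t)\big)&&\text{on }\Val_k^m,\\
Q'_t(x,y)&=Q_t\big(\ell_0(t)x,\ell_0(t)y\big)&&\text{on }\Val_{k-1}^m .
\end{align*}
All of $\ell_0(t),\dots,\ell_r(t)$ are $(k-1)$-positive. By part (i) in degrees $k$ and $k-1$, together with Lemma~\ref{lem:basic} (ii), both forms are non-degenerate for every $t$. Their signatures are therefore independent of $t$.

Since $Q'_t$ is non-degenerate, multiplication by $\ell_0(t)$ is injective on $\Val_{k-1}^m$, and there is a $Q_t$-orthogonal decomposition
$$
\Val_k^m=\ell_0(t)\Val_{k-1}^m\oplus P_t .
$$
By Lemma~\ref{lem:basic} (ii),
$$
P_t=\{x\in\Val_k^m\mid x\,\ell_0(t)\ell_1(t)\cdots\ell_r(t)=0\}.
$$
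The number of positive squares of $Q_t$ on $P_t$ is that of $Q_t$ minus that of $Q'_t$, and likewise for negative squares. These numbers do not depend on $t$. By Theorem~\ref{thm:types} (iii) and Lemma~\ref{lem:basic} (iii), the form $(-1)^kQ_1$ is positive definite on $P_1$. Hence $(-1)^kQ_0$ is positive definite on $P_0$, which contains $\varphi$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:AF}}
For a lattice $L\subset\V^*$ with Haar probability measure $d\xi$, put
$$
\ell_L(v)=\int_L|\xi(v)|^\alpha\,d\xi=c\,\max_{\xi\in L}|\xi(v)|^\alpha,\qquad c=\int_\Oc|a|^\alpha\,da .
$$
The measure that $\|\xi\|^\alpha d\xi$ induces on $\Gr_1$ is invariant under an open subgroup and gives positive mass to every non-empty open set. So $\ell_L\in\Val_1$ has an everywhere positive density. By the definition of the product,
$$\Delta(L_1,\dots,L_n)=\deg(\ell_{L_1}\cdots\ell_{L_n})>0.$$

Let $t=\Delta(L_1,L_2,L_3,\dots,L_n)/\Delta(L_2,L_2,L_3,\dots,L_n)$ and $\varphi=\ell_{L_1}-t\,\ell_{L_2}$. Then $\varphi\,\ell_{L_2}\cdots\ell_{L_n}=0$. Theorem~\ref{thm:main} (ii) with $k=1$ gives $\deg(\varphi^2\ell_{L_3}\cdots\ell_{L_n})\le0$, with equality only for $\varphi=0$. Expanding the square gives the stated inequality.

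If equality holds, the norms $\max_{\xi\in L_i}|\xi(v)|$ for $i=1,2$ are proportional. On non-zero vectors both take values in $q^{\mathbb Z}$, so their ratio is a power of $q$, and $L_1=\varpi^jL_2$ for some integer $j$. The converse follows from homogeneity.
\end{proofof}

\begin{thebibliography}{99}

\bibitem{Ale03} S. Alesker, Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations, J. Differential Geom. 63 (2003), 63--95.

\bibitem{Ale04} S. Alesker, The multiplicative structure on continuous polynomial valuations, Geom. Funct. Anal. 14 (2004), 1--26.

\bibitem{Ale23} S. Alesker, Non-Archimedean analogue of the space of valuations on convex sets, arXiv preprint.

\bibitem{ABS} S. Alesker, A. Bernig, F. E. Schuster, Harmonic analysis of translation invariant valuations, Geom. Funct. Anal. 21 (2011), 751--773.

\bibitem{AB04} S. Alesker, J. Bernstein, Range characterization of the cosine transform on higher Grassmannians, Adv. Math. 184 (2004), 367--379.

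\bibitem{BO07} U. Bader, U. Onn, Geometric representations of $\GL(n,R)$, cellular Hecke algebras and the embedding problem, J. Pure Appl. Algebra 208 (2007), 905--922.

\bibitem{BO12} U. Bader, U. Onn, On some geometric representations of $\GL_N(\mathfrak o)$, Comm. Algebra 40 (2012), 3169--3191.

\bibitem{BB07} A. Bernig, L. Br\"ocker, Valuations on manifolds and Rumin cohomology, J. Differential Geom. 75 (2007), 433--457.

\bibitem{BF06} A. Bernig, J. H. G. Fu, Convolution of convex valuations, Geom. Dedicata 123 (2006), 153--169.

\bibitem{BKW} A. Bernig, J. Kotrbat\'y, T. Wannerer, Hard Lefschetz theorem and Hodge--Riemann relations for convex valuations, arXiv:2312.12294.

\bibitem{BDS} K. J. B\"or\"oczky, M. Domokos, G. Solanes, Dimension of the space of unitary equivariant translation invariant tensor valuations, J. Funct. Anal. 280 (2021); arXiv:2003.04649.

\bibitem{BH20} P. Br\"and\'en, J. Huh, Lorentzian polynomials, Ann. of Math. 192 (2020), 821--891.

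\bibitem{Hil94} G. Hill, On the nilpotent representations of $\GL_n(\Oc)$, Manuscripta Math. 82 (1994), 293--311.

\bibitem{Kla00} D. A. Klain, Even valuations on convex bodies, Trans. Amer. Math. Soc. 352 (2000), 71--93.

\bibitem{Kot21} J. Kotrbat\'y, On Hodge--Riemann relations for translation-invariant valuations, Adv. Math. 390 (2021), 107914.

\bibitem{KW23} J. Kotrbat\'y, T. Wannerer, From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies, Geom. Funct. Anal. 33 (2023), 541--592.

\bibitem{McM93} P. McMullen, On simple polytopes, Invent. Math. 113 (1993), 419--444.

\bibitem{Sta} R. P. Stanley, Enumerative Combinatorics, Vol. 1, 2nd ed., Cambridge University Press, 2012.

\bibitem{Zel80} A. V. Zelevinsky, Induced representations of reductive $p$-adic groups II, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\end{thebibliography}

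\end{document}
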